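\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of energy conservation for Euler solutions with bounded deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Inversi, bounded weak solutions of the incompressible Euler equations whose symmetric gradient is a measure satisfy the local energy equality. We give a short and self-contained proof which needs no structure theory for BD fields. The point is that, for a Gaussian mollifier, the energy flux of a typical blow up vanishes identically by the theorems of Liouville and Fubini. We also remove the assumption on the singular set from Inversi's companion result on measure vorticity.
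\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be open. The velocity $u$ and the pressure $p$ of an ideal fluid with constant density, driven by a force $f$, obey the Euler equations
\begin{equation}\label{E}\tag{E}
\begin{cases}
\partial_t u+\Div(u\otimes u)+\nabla p=f\\
\Div u=0
\end{cases}
\qquad\text{in }\Omega\times(0,T).
\end{equation}
We consider distributional solutions with $u\in L^\infty_{x,t}$ and $p,f\in L^1_{x,t}$, and we impose no initial or boundary conditions. The failure of the local energy equality is measured by the Duchon--Robert distribution $\D$ \cite{DR00}, defined by
\begin{equation}\label{eq: LEB}
\partial_t\frac{\abs{u}^2}{2}+\Div\left(u\left(\frac{\abs{u}^2}{2}+p\right)\right)=f\cdot u-\D.
\end{equation}
The purpose of this note is to simplify the proof of the following result of Inversi \cite[Theorem 1.2]{Inv25}. It contains the earlier theorem of De Rosa and Inversi \cite{DRI24} on solutions with bounded variation.

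\begin{theorem}\label{t: BD}
If $u\in L^\infty_{x,t}\cap L^1_tBD_x$ and $p,f\in L^1_{x,t}$ solve \eqref{E} weakly, then $\D\equiv0$.
\end{theorem}

The proof in \cite{Inv25} is based on the structure theorem for $BD$ fields of Ambrosio, Coscia and Dal Maso \cite{ACDM97}, followed by a computation of the Reynolds stress at jump points. We need neither step. Jump sets, traces, slicing and rectifiability play no role, and the only theorems we quote beyond basic real analysis are those of Lebesgue--Besicovitch, Riesz--Kolmogorov and Liouville. The argument also shows that the approximate energy flux tends to zero strongly in $L^1_{\rm loc}$.

In \cite[Theorem 4.5]{Inv25}, energy conservation is also obtained when the vorticity is a measure, provided that this measure does not charge the points at which $u$ fails to have a unique blow up. A small change in that proof makes the proviso unnecessary. The resulting statement is independent of Theorem \ref{t: BD}.

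\begin{theorem}\label{t: vorticity}
Let $u\in L^\infty_{x,t}$ and $p,f\in L^1_{x,t}$ solve \eqref{E} weakly. If the antisymmetric part of the spatial gradient of $u$ is a Radon measure on $\Omega\times(0,T)$, then $\D\equiv0$.
\end{theorem}

\subsection{Plan of the paper}
Section \ref{s: background} reviews earlier work and explains the idea. Section \ref{s: tools} fixes the notation and proves two standard lemmas. The theorems are proved in Section \ref{s: proofs}.

\section{Background and heuristics}\label{s: background}

\subsection{The Onsager conjecture}
Onsager \cite{O49} predicted that one third of a derivative separates conservative from dissipative Euler flows. Energy is indeed conserved above this threshold \cite{E94,CET94,DR00}, and it need not be conserved below it \cite{Is18}. In the approach of Constantin, E and Titi \cite{CET94}, one mollifies \eqref{E} at scale $\ell$ and finds
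\begin{equation}\label{eq: CET}
\D=-\lim_{\ell\to0}R^\ell:Eu_\ell,\qquad\text{where }R^\ell:=(u\otimes u)_\ell-u_\ell\otimes u_\ell
\end{equation}
and $E$ denotes the symmetric gradient. For bounded fields in $L^1_tBV_x$ or $L^1_tBD_x$, size estimates only show that the flux $R^\ell:Eu_\ell$ is bounded in $L^1$. These classes are therefore critical. Since Burgers shocks have the same regularity and do dissipate, a cancellation has to be extracted from incompressibility.

\subsection{BV and BD velocity fields}
The $BV$ case was settled in \cite{DRI24} by adapting the mollifier to the polar matrix of $Du$, an idea which comes from Ambrosio's work on the transport equation \cite{Amb04}. Special fields of bounded deformation were treated in \cite{DRIN24}. For general $BD$ fields, Inversi \cite{Inv25} moves the mollifier in \eqref{eq: CET} from $Eu$ to $R^\ell$ and passes to the limit at $\abs{Eu}$-almost every point. By \cite[Theorem 6.1]{ACDM97}, such a point is either a Lebesgue point or a jump point of $u$. At a jump point he computes the limiting stress, and the formula for $Eu$ on the jump set shows that it does no work. The same method is applied to flows with variable density in \cite{Inv26}.

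We keep from \cite{Inv25} the reduction to $\abs{Eu}$-almost every point, but we do not need the blow up there to be unique, or to be a constant or a step. Differentiation of measures is enough to show that every subsequential blow up is a bounded field $v$ on $\R^d$ with
\[
Ev=M\mu,
\]
where $M$ is a constant trace-free matrix and $\mu$ is a scalar measure. Such a field is either constant or a sum of two perpendicular shears. In the latter case, in suitable coordinates,
\[
v_1=v_1(y_2),\qquad v_2=v_2(y_1),\qquad M=m\,(e_1\otimes e_2+e_2\otimes e_1).
\]
Now the Reynolds stress is the covariance matrix of the velocity with respect to the mollifier. Hence the flux of $v$ only involves the covariance of $v_1$ and $v_2$. Under a Gaussian, the coordinates in \emph{any} orthonormal frame are independent random variables, so this covariance is zero. A single kernel thus works at all points.

The equation $Ev=M\mu$ was analyzed by Rindler \cite{Rin11} and by De Philippis and Rindler \cite[Section 2]{DPR20}. The dichotomy above is an easy case of their rigidity theory, and we prove it directly. Gaussian mollification has been used before to study the energy flux, for other purposes \cite{IO16,Joh20}. Our contribution is to combine the two through independence.

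\subsection{Measure vorticity}
Shvydkoy \cite{Shv09} proved that classical vortex sheets conserve energy. For measure vorticity, the strategy of \cite{Inv25} is to write the nonlinearity as $(\Lambda u)u+\nabla\abs{u}^2/2$, with $\Lambda u$ antisymmetric, and to use $(\Lambda u)u\cdot u=0$. The extra hypothesis there ensures that the mollifications of $u$ converge $\abs{\Lambda u}$-almost everywhere. We follow the same strategy. Since the two factors $u$ enter one at a time, weak-$*$ convergence in $L^\infty(\abs{\Lambda u})$ is sufficient, and this always holds along a subsequence.

\section{Tools}\label{s: tools}

We write $Eu=(Du+Du^T)/2$ and $\Lambda u=Du-Du^T$, where $(Du)_{ij}=\partial_ju_i$. Matrices carry the scalar product $A:B=\sum_{i,j}A_{ij}B_{ij}$ and the associated norm. A field $u\in L^1(\Omega;\R^d)$ is in $BD(\Omega)$ if $Eu$ is a finite measure. If $u\in L^1_tBD_x$, the slices $u_t=u(\cdot,t)$ satisfy $\int_0^T\abs{Eu_t}(\Omega)\,dt<\infty$. The conclusion $\D\equiv0$ is local, so local versions of all these assumptions suffice. Functions are extended by zero outside their domain.

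\subsection{Gaussian averages and the energy flux}
Let $\gamma(y)=(2\pi)^{-d/2}e^{-\abs{y}^2/2}$. For $v\in L^\infty(\R^d;\R^d)$ we set
\[
\Cov(v):=\int v\otimes v\,\gamma\,dy-\left(\int v\,\gamma\,dy\right)\otimes\left(\int v\,\gamma\,dy\right).
\]
To work in $\Omega$, we cut off the tails of $\gamma$. Fix an even $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi(0)=1$, and let $\gamma^\ell(y)=c_\ell\,\chi(\sqrt\ell\,y)\gamma(y)$, where $c_\ell$ normalizes the mass to one. Then $\gamma^\ell\to\gamma$ pointwise as $\ell\to0$, and $\gamma^\ell\le2\gamma$ for small $\ell$. We define
\[
g_\ell(x):=\int g(x+\ell y)\,\gamma^\ell(y)\,dy.
\]
This is the spatial convolution of $g$ with a smooth even probability density supported in $B_{\sqrt\ell}$.

\begin{lemma}[\cite{CET94}]\label{l: CET}
If $u\in L^\infty_{x,t}$ and $p,f\in L^1_{x,t}$ solve \eqref{E} weakly, then \eqref{eq: CET} holds in $\mathcal D'(\Omega\times(0,T))$.
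\end{lemma}

\begin{proof}
At distance more than $\sqrt\ell$ from $\partial\Omega$ we have $\Div u_\ell=0$ and
\[
\partial_tu_\ell+\Div(u_\ell\otimes u_\ell+R^\ell)+\nabla p_\ell=f_\ell.
\]
In particular $u_\ell\in L^\infty\cap W^{1,1}_{\rm loc}$ in space-time, so we may multiply by $u_\ell$. As $R^\ell$ is symmetric, this gives
\[
\partial_t\frac{\abs{u_\ell}^2}{2}+\Div\left(u_\ell\left(\frac{\abs{u_\ell}^2}{2}+p_\ell\right)+R^\ell u_\ell\right)=f_\ell\cdot u_\ell+R^\ell:Eu_\ell.
\]
Since $u_\ell$ is uniformly bounded and $(u_\ell,p_\ell,f_\ell,R^\ell)\to(u,p,f,0)$ in $L^1_{\rm loc}$, the claim follows by comparison with \eqref{eq: LEB}.
\end{proof}

\subsection{Vector fields with bounded deformation}
For $u\in BD(\Omega)$, let $Eu=M\abs{Eu}$ be the polar decomposition. By the Lebesgue--Besicovitch theorem \cite[Corollaries 1.29 and 2.23]{AFP00}, at $\abs{Eu}$-almost every $x$ the matrix $M(x)$ is symmetric, $\abs{M(x)}=1$, and
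\begin{equation}\label{eq: lebesgue}
\int_{B_r(x)}\abs{M-M(x)}\,d\abs{Eu}=o\big(\abs{Eu}(B_r(x))\big)\qquad\text{as }r\to0.
\end{equation}
If $\Div u=0$, then $M$ is also trace-free $\abs{Eu}$-almost everywhere.

By the definition of $E$, every vector field $v$ satisfies, with no summation,
\begin{equation}\label{eq: second derivatives}
\partial_j^2v_i=2\,\partial_j(Ev)_{ij}-\partial_i(Ev)_{jj}.
\end{equation}
This identity yields the classical Rellich theorem for $BD$ (see \cite{TS80}) in the form that we need.

\begin{lemma}\label{l: rellich}
If $\norm{v^n}_{L^\infty(B_L)}+\abs{Ev^n}(B_L)$ is bounded, then $\{v^n\}$ is precompact in $L^1_{\rm loc}(B_L)$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_L)$ and $w^n=\zeta v^n$, so that $\abs{Ew^n}(\R^d)$ is bounded. Write $w^n=\Gamma*\Delta w^n$, with $\Gamma$ the fundamental solution of the Laplacian, and express $\Delta w^n$ by \eqref{eq: second derivatives}. For $\abs h<L$ we get
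\[
\norm{w^n(\cdot+h)-w^n}_{L^1(\R^d)}\le C\abs{Ew^n}(\R^d)\,\norm{\nabla\Gamma(\cdot+h)-\nabla\Gamma}_{L^1(B_{3L})}.
\]
Since $\nabla\Gamma\in L^1_{\rm loc}$, the Riesz--Kolmogorov criterion shows that $\{w^n\}$ is precompact in $L^1$.
\end{proof}

\section{Proofs}\label{s: proofs}

\subsection{Measure symmetric gradient}
We first freeze the polar matrix by blowing up.

\begin{lemma}\label{l: blow up}
Let $u\in L^\infty\cap BD(\Omega)$, and let $x\in\Omega$ satisfy $\abs{M(x)}=1$ and \eqref{eq: lebesgue}. Then every sequence $\ell\to0$ has a subsequence along which $v^\ell(y):=u(x+\ell y)$ converges almost everywhere in $\R^d$ to a bounded field $v$ with $Ev=M(x)\mu$, for some scalar Radon measure $\mu$.
\end{lemma}

\begin{proof}
Testing $Eu$ with radially decreasing cutoffs that increase to the indicator of $B_r(x)$, we obtain $\abs{Eu(B_r(x))}\le C\norm u_{L^\infty}r^{d-1}$. By \eqref{eq: lebesgue}, $\abs{Eu}(B_r(x))\le2\abs{Eu(B_r(x))}$ for small $r$. Hence, for fixed $L$ and small $\ell$, the measures $\mu^\ell:=\abs{Ev^\ell}$ satisfy
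\[
\mu^\ell(B_L)=\ell^{1-d}\abs{Eu}(B_{\ell L}(x))\le 2C\norm u_{L^\infty}L^{d-1}.
\]
With this bound, \eqref{eq: lebesgue} shows that the total variation of $Ev^\ell-M(x)\mu^\ell$ on $B_L$ tends to zero. By Lemma \ref{l: rellich} and a diagonal argument, along a subsequence $v^\ell\to v$ almost everywhere and $\mu^\ell\rightharpoonup\mu$ locally as measures. Then $\abs v\le\norm u_{L^\infty}$ and $Ev=M(x)\mu$.
\end{proof}

The cancellation is contained in the next lemma.

\begin{lemma}\label{l: covariance}
Let $M\neq0$ be a symmetric trace-free matrix. If $v\in L^\infty(\R^d;\R^d)$ satisfies $Ev=M\mu$ for a scalar Radon measure $\mu$, then $M:\Cov(v)=0$.
\end{lemma}

\begin{proof}
By mollification we may assume that $v$ and $\mu$ are smooth. Since $\gamma$ is radial, we may use any orthonormal coordinates. Note that if the $j$-th column of $Ev$ vanishes identically, then $\partial_j^2v=0$ by \eqref{eq: second derivatives}, so the bounded field $v$ does not depend on $y_j$.

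\textsc{Case 1:} $M$ has two eigenvalues, counted with multiplicity, with $m_1m_2>0$. In coordinates where $M=\operatorname{diag}(m_1,\dots,m_d)$, \eqref{eq: second derivatives} gives $\partial_1^2v_1=m_1\partial_1\mu$ and $\partial_2^2v_1=-m_2\partial_1\mu$. Therefore
\[
m_2\,\partial_1^2v_1+m_1\,\partial_2^2v_1=0.
\]
Up to a dilation of $y_1$, the bounded function $v_1$ is thus harmonic in $(y_1,y_2)$. By Liouville's theorem, $m_1\mu=\partial_1v_1=0$. So $Ev=0$, the field $v$ is constant, and $\Cov(v)=0$.

\textsc{Case 2:} $M$ has at most one eigenvalue of each sign. Being trace-free, it has eigenvalues $m,-m,0,\dots,0$, so we can choose coordinates in which $M=m(e_1\otimes e_2+e_2\otimes e_1)$. Then $v$ does not depend on $y_3,\dots,y_d$, and $\partial_1v_1=\partial_2v_2=0$. In other words, $v_1=v_1(y_2)$ and $v_2=v_2(y_1)$. Since $\gamma$ is a product of one-dimensional probability densities, Fubini's theorem gives
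\[
M:\Cov(v)=2m\left(\int v_1v_2\,\gamma\,dy-\int v_1\,\gamma\,dy\int v_2\,\gamma\,dy\right)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: BD}]
By Lemma \ref{l: CET}, it suffices to show that $R^\ell:Eu_\ell\to0$ in $L^1(K\times(0,T))$ for every compact $K\subset\Omega$. For almost every $t$, the slice $u_t$ is divergence-free, lies in $BD(\Omega)$ and is bounded by $\norm u_{L^\infty_{x,t}}$. Fix such a time and omit it from the notation. If $\sqrt\ell<\dist(K,\partial\Omega)$, then on $K$ the function $Eu_\ell$ is the mollification of $M\abs{Eu}$. By Fubini's theorem,
\begin{equation}\label{eq: flux bound}
\int_K\abs{R^\ell:Eu_\ell}\,dx\le\int_\Omega\int_{\R^d}\abs{M(x):R^\ell(x+\ell y)}\,\gamma^\ell(y)\,dy\,d\abs{Eu}(x).
\end{equation}
At $\abs{Eu}$-almost every $x$, Lemma \ref{l: blow up} applies and $M(x)$ is symmetric and trace-free. Fix such an $x$ and any $y\in\R^d$. The matrix $R^\ell(x+\ell y)$ is the covariance of $v^\ell(y+\cdot)$ with respect to $\gamma^\ell$. Along a subsequence given by Lemma \ref{l: blow up}, dominated convergence and Lemma \ref{l: covariance}, applied to the translate $v(y+\cdot)$, yield
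\[
M(x):R^\ell(x+\ell y)\longrightarrow M(x):\Cov\big(v(y+\cdot)\big)=0.
\]
Every sequence $\ell\to0$ has such a subsequence, so the convergence holds as $\ell\to0$.

Since $\abs{R^\ell}\le2\norm u^2_{L^\infty_{x,t}}$ and $\gamma^\ell\le2\gamma$, the right-hand side of \eqref{eq: flux bound} tends to zero by dominated convergence. It is also at most $2\norm u_{L^\infty_{x,t}}^2\abs{Eu_t}(\Omega)$, which is integrable in $t$. Dominated convergence in time completes the proof.
\end{proof}

\begin{remark}
Incompressibility enters Lemma \ref{l: covariance} through the trace condition, which cannot be omitted. The Burgers shock $v(y)=-\operatorname{sign}(y_1)\,e_1$ satisfies $Ev=M\mu$ with $M=-e_1\otimes e_1$, and $M:\Cov(v)=-1$.
\end{remark}

\subsection{Measure antisymmetric gradient}
In this subsection $g_n:=g*\eta_n$, where $\eta_n$ is a smooth even probability density on space-time, supported in the ball of radius $1/n$.

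\begin{proof}[Proof of Theorem \ref{t: vorticity}]
The functions $(u_n)_n$ are continuous and uniformly bounded. Along a subsequence, which we fix, they converge weakly-$*$ in $L^\infty(\abs{\Lambda u})$ to some $\bar u$. Let $\lambda$ be a scalar measure with bounded density with respect to $\abs{\Lambda u}$, and let $\phi\in C_c^\infty(\Omega\times(0,T))$. The difference $(\phi u_n)_n-\phi\,(u_n)_n$ tends to zero uniformly and, for large $n$, is supported in a fixed compact subset of $\Omega\times(0,T)$. Hence
\begin{equation}\label{eq: product}
\iint\phi\,u_n\,\lambda_n\,dx\,dt=\int(\phi u_n)_n\,d\lambda\longrightarrow\int\phi\,\bar u\,d\lambda.
\end{equation}
On any compact subset of $\Omega\times(0,T)$ and for large $n$, the field $u_n$ is smooth and divergence-free, so
\[
\Div(u_n\otimes u_n)=\nabla\frac{\abs{u_n}^2}{2}+(\Lambda u)_n\,u_n.
\]
We pass to the limit by applying \eqref{eq: product} to the entries of $\Lambda u$. The momentum equation becomes
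\[
\partial_tu+\nabla P+\sigma=f,\qquad\text{where }P:=\frac{\abs u^2}{2}+p,\quad\sigma:=(\Lambda u)\,\bar u.
\]
Mollifying this equation and multiplying by $u_n$, we find
\[
\partial_t\frac{\abs{u_n}^2}{2}+\Div(u_nP_n)=f_n\cdot u_n-\sigma_n\cdot u_n.
\]
Now apply \eqref{eq: product} to the components of $\sigma$ and compare with \eqref{eq: LEB}. This gives $\D=\bar u\cdot\sigma=\Lambda u:(\bar u\otimes\bar u)$, which is zero because $\Lambda u$ is antisymmetric.
\end{proof}

\end{document}
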